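# The critical point of the disordered large-$N$ chain with Ohmic dissipation via a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behaviour of the disordered $O(N)$ chain with Ohmic dissipation, at $N=\infty$ and with the frequency cutoff removed. Hoyos, Kotabage and Vojta predicted that it has an infinite-randomness critical point with the exponents of the random transverse-field Ising chain.

We prove that the scaling is activated for every bounded i.i.d. disorder of positive variance, however weak. Near the critical point, the density of states converges to Fisher's scaling function.

We also identify the exponents of all moments of the magnetisation. They are given by an explicit functional of a Poisson process and form a multifractal spectrum, which differs from the Ising one. The same exponents govern the critical correlations in time and, on average, in space.

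## 1 Introduction

### 1.1 The dissipative chain

Attach to each site $x$ of the ring $\mathbb Z/\ell\mathbb Z$ a real number $a_x$ and a coupling $J_x>0$, and fix a frequency cutoff $\Omega$. Given masses $(\Lambda_x)$, set
$$(Mf)_x=\Lambda_xf_x-J_xf_{x+1}-J_{x-1}f_{x-1}.\tag{1.1}$$
The *large-$N$ chain with Ohmic dissipation* at zero temperature is the centred Gaussian field $\phi_x(\tau)$, $\tau\in\mathbb R$, with covariance
$$\int_0^\Omega\cos(\omega(\tau-\tau'))\,(M+\omega)^{-1}(x,y)\,d\omega .$$
The masses are tuned so that $M>0$ and $\operatorname{Var}\phi_x(\tau)=a_x+\log\Omega$ at every site. This is the model of [HKV, eq. (2)], with the field rescaled to make the damping constants equal. As $\Omega\to\infty$, the gap of an isolated site tends to $e^{-a_x}$.

We take $a_x=a_x^0+\delta$ with $|\delta|\le1$, where the pairs $(a^0_x,\log J_x)$ are i.i.d. and bounded, and
$$\mathbb E[a_0^0+\log J_0]=0,\qquad \sigma^2:=\operatorname{Var}(a^0_0+\log J_0)>0 .$$
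As $\ell,\Omega\to\infty$, the covariance at distinct space-time points converges in law (Proposition 2.1) to
$$\mathcal C(x,y;\tau)=m_xm_y+\int_0^\infty\cos(\omega\tau)\,(M+\omega)^{-1}(x,y)\,d\omega .\tag{1.2}$$
Here $M\ge0$ is an operator of the form (1.1) on $\ell^2(\mathbb Z)$, and
$$-(\log M)(x,x)+m_x^2=a_x,\qquad Mm=0,\qquad m\ge0 .\tag{1.3}$$
The zero mode $m$ is the spontaneous magnetisation. It is non-zero exactly when $\delta>0$ (Corollary 2.4).

The model describes the superconductor–metal transition in disordered nanowires. Hoyos, Kotabage and Vojta [HKV, VKH] studied it with the strong-disorder renormalisation group and obtained the recursion that Fisher [F] had solved for the random transverse-field Ising chain. They therefore predicted *activated scaling*: an energy $e^{-\Gamma}$ corresponds to a length $\Gamma^{1/\psi}$, and the scaling variable is $\delta^{\nu\psi}\Gamma$, with $\psi=1/2$ and $\nu=2$. As noted in [VKH, Section III.C], their method cannot decide whether a weakly or moderately disordered chain behaves in this way. Numerical support was given in [DRMS, NV].

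Singularities of this type go back to Dyson [D]. They have been proved for operators with independent entries [KV], and Fisher's picture has been established for the random-field Ising chain [CGH]. In (1.3), however, each mass is an implicit function of the whole environment.

Let $\mathcal N_\delta(t)=\mathbb E[\mathbf 1_{[0,t]}(M)(0,0)]$ be the integrated density of states. Our first result establishes activated scaling at every disorder strength.

**Theorem 1.1 (Activated scaling).** *If $\Gamma\to\infty$ and $\delta\Gamma\to u\in\mathbb R$, then*
$$\Gamma^2\,\mathcal N_\delta(e^{-\Gamma})\longrightarrow\frac{u^2}{2\sigma^2\sinh^2(u/\sigma^2)},$$
*where the limit is read as $\sigma^2/2$ for $u=0$. In particular, $\mathcal N_0(t)\sim\sigma^2/(2\log^2t)$ as $t\downarrow0$.*

The limit is Fisher's density of clusters at scale $\Gamma$.

The proof uses the random walk $U$ with $U_0=0$ and $U_{x+1}-U_x=a_x+\log J_x$. For each $\Gamma$ we write $U$ exactly as an increasing part, minus another increasing part, plus a remainder bounded by $\Gamma/2+O(1)$. The increments of the first part are the variances $w_x$ carried by frequencies below $e^{-\Gamma}$. So a rise of $U$ by more than $\Gamma$ forces low modes to exist.

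The main work is the converse. A deterministic induction shows that the remainder comes close to $-\Gamma/2$ at the left end of each cluster of low modes, and close to $\Gamma/2$ at its right end.

### 1.2 Magnetisation and correlations

Let $\Pi$ be a Poisson process on $(0,\infty)^2$ with intensity $2u^{-2}e^{-y/u}\,du\,dy$, and put
$$A(v)=\sum_{(u,y)\in\Pi,\ u\le v}y .$$
For $q>0$, with the convention $1/0=\infty$, define
$$\lambda(q)=-\lim_{R\to\infty}\frac1{\log R}\log\mathbb E\exp\Big(-q\int_1^R\frac{dv}{(A(v)-v)_+}\Big).\tag{1.4}$$
The limit exists by Lemma A.1.

**Theorem 1.2 (Exact exponents).** *For every $q>0$:*

1. *as $\delta\downarrow0$, we have $\mathbb E[m_0^{2q}]=\delta^{\lambda(q)+o(1)}$;*
2. *at $\delta=0$, as $\tau\to\infty$, we have $\mathbb E[\mathcal C(0,0;\tau)^q]=(\log\tau)^{-\lambda(q)+o(1)}$.*

*Moreover $\lambda(1)=1$, and the magnetisation exponent $\beta:=\lambda(1/2)$ satisfies*
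$$0.69<\frac{5-\sqrt5}{4}\le\beta\le\frac34 .$$

Thus the exponents do not depend on the law of the disorder, and $\lambda(q)$ is neither constant nor proportional to $q$.

**Corollary 1.3.** *At $\delta=0$, as $k\to\infty$,*
$$\sum_{x=1}^k\mathbb E\,\mathcal C(0,x;0)=k^{1-\beta+o(1)} .$$

The prediction of [HKV] has the Ising value $(3-\sqrt5)/2$ in place of $\beta$. The proof shows where the difference comes from. The renormalisation group keeps the moment of a cluster fixed between mergers. In fact $w_x$ decays continuously in $\Gamma$, at relative rate about $1/(\rho-\Gamma)$, where $\rho$ is the rise of $U$ across the cluster. In the scaling limit $\rho$ becomes $A(\Gamma)$, which gives (1.4).

### 1.3 Further questions and wider context

Our results concern $N=\infty$ with the cutoff removed. At a finite cutoff, Proposition 2.3 still holds, but the increments of the walk acquire a term depending on $M$. One would then need a strong invariance principle for this dependent walk.

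Finite $N$ and higher dimensions are not treated here. It would also be natural to remove the average over $x$ in Corollary 1.3.

### 1.4 Outline

Section 2 sets up the model and derives the decomposition of $U$. Section 3 describes the clusters and proves Theorem 1.1. Section 4 proves Theorem 1.2 and Corollary 1.3. Appendix A constructs the infinite-volume limit and studies $\lambda$.

## 2 Setup and preliminaries

### 2.1 Notation and the infinite-volume model

Constants $c,C>0$ depend only on the law of $(a_0^0,J_0)$ and on parameters declared fixed. A *drop* of a function $f$ in an interval is a difference $f(x)-f(y)$ with $x\le y$ in that interval.

**Proposition 2.1 (Infinite-volume limit).** *There is a unique solution $(M,m)$ of (1.3) that is uniformly bounded and jointly stationary with the disorder. It is a shift-covariant function of the disorder, and $\|M\|+\|m\|_\infty\le C$. The covariance of the finite chain converges in law to (1.2) as $\ell,\Omega\to\infty$ in any manner.*

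The proof is in Appendix A.1.

### 2.2 Estimates on the Green's function

For $s>0$ let
$$G_s=(M+s)^{-1},\qquad h^x_s(y)=\frac{G_s(x,y)}{G_s(x,x)} .$$
Let $g_x^-(s)$ and $g^+_x(s)$ be the $(x,x)$ entries of the inverses of $M+s$ restricted to $(-\infty,x]$ and to $[x,\infty)$. We omit $s$ when it is clear. Schur complements give the following identities and their mirror images:
$$\frac1{g^-_{x+1}}=\Lambda_{x+1}+s-J_x^2g^-_x,\qquad \frac1{G(x,x)}=\frac1{g_x^-}-J_x^2g^+_{x+1},\qquad h^x(y)=\prod_{y\le u<x}J_ug_u^-\quad(y\le x).$$
The first shows that $c\le g^\pm_x\le C$ for $s\le1$. Both $g^\pm_x$ and $h^x(y)$ are positive and non-increasing in $s$.

Define
$$L_x=\log G(x,x),\qquad z_x=-\tfrac12\log(J_x^2g_x^-g^+_{x+1}),\qquad d(x,y)=d(y,x)=\sum_{x\le u<y}z_u\quad(x\le y).$$
Then
$$G(x,y)=e^{(L_x+L_y)/2-d(x,y)},\qquad 1-e^{-2z_x}=g_x^-e^{-L_x}=g^+_{x+1}e^{-L_{x+1}} .\tag{2.1}$$
Consequently, for $s\le1$,
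$$-C\le L_x\le\log(1/s),\qquad |L_{x+1}-L_x|\le C,\qquad ce^{-L_x}\le z_x\le Ce^{-L_x}.\tag{2.2}$$
Since $sG_s^2\le G_s$ as operators,
$$\sum_yh_s^x(y)^2=\frac{G_s^2(x,x)}{G_s(x,x)^2}\le\frac1{sG_s(x,x)} .\tag{2.3}$$
The kernel $G_s$ decays exponentially, so it also inverts $M+s$ on bounded sequences.

Our central quantity is the variance carried by frequencies below $t\le1$:
$$w_x(t)=m_x^2+\int_0^tG_s(x,x)\,ds=a_x+\log(M+t)(x,x).\tag{2.4}$$
The second equality is (1.3). In particular $0<w_x\le C$, and $w_x(t)$ increases with $t$.

**Lemma 2.2.** *For all $x,y$ we have $w_y(t)\ge h^x_t(y)^2\,w_x(t)$.*

*Proof.* For $s\le t$,
$$G_s(y,y)\ge h_s^x(y)^2G_s(x,x)\ge h^x_t(y)^2G_s(x,x).$$
By (2.1) and the triangle inequality for $d$, we have $G_t(y,u)\ge h^x_t(y)G_t(x,u)$ for all $u$. Since $m=tG_tm$, it follows that $m_y\ge h_t^x(y)m_x$. ∎

Set
$$P_x^-(s)=\sum_{y<x}\frac{G_s(x,y)^2}{G_s(x,x)},\qquad\Phi_x^-(t)=\int_t^\infty P^-_x(s)\,ds,\qquad Y_x(t)=\Phi^-_x(t)-\tfrac12L_x(t).$$
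Define $P^+_x$ and $\Phi^+_x$ in the same way, summing over $y>x$. By (2.3), $P^\pm_x(s)\le1/s$.

**Proposition 2.3 (Decomposition of the walk).** *Let $t=e^{-\Gamma}\le1$. With all quantities evaluated at $t$, for $x\le y$,*
$$U_y-U_x=\sum_{x\le u<y}w_u-d(x,y)+Y_y-Y_x .\tag{2.5}$$
*Moreover,*
$$\Phi^-_x+\Phi^+_x=L_x+w_x-a_x,\qquad\text{and hence}\qquad|Y_x|\le\tfrac12L_x+C\le\tfrac12\Gamma+C.\tag{2.6}$$

*Proof.* Let $Q=\sum_{y\le x}h^x(y)^2$. The product formula for $h$ and (2.1) give
$$P_x^-=G(x,x)(Q-1),\qquad P^-_{x+1}=G(x,x)e^{-2z_x}Q .$$
Differentiating the half-line resolvent gives $\partial_sg_x^-=-(g^-_x)^2Q$. Therefore
$$P^-_{x+1}-P^-_x=G(x,x)-g_x^-Q=\partial_s\big[\log(M+s)(x,x)+\log g_x^-\big].$$
The bracket vanishes as $s\to\infty$. Integrating and using (2.4),
$$\Phi^-_{x+1}-\Phi^-_x=a_x-w_x-\log g_x^- .$$
Also $L_{x+1}-L_x=\log(g^+_{x+1}/g_x^-)$ by (2.1). Hence
$$Y_{x+1}-Y_x=a_x+\log J_x-w_x+z_x,$$
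which sums to (2.5).

For (2.6), integrate the identity $P^-_x+P^+_x=-\partial_s[L_x+\log(M+s)(x,x)]$ over $[t,\infty)$, and use $\Phi^\pm_x\ge0$. ∎

The expectation of (2.5) is a form of Thouless's formula [T], and it locates the critical point.

**Corollary 2.4.** *We have $\mathbb E w_0(t)-\mathbb Ez_0(t)=\delta$ and $\mathbb E m_0^2=\max(\delta,0)$.*

*Proof.* The first identity follows from (2.5), since $Y$ is bounded and stationary. Letting $t\downarrow0$ gives $\mathbb Em_0^2-\mathbb Ez_0(0+)=\delta$.

A non-negative solution of $Mm=0$ vanishes everywhere or nowhere, and by ergodicity one of these cases holds almost surely. In the first case $\delta\le0$.

In the second case, test the formula $1/G_s(0,0)=\min_{f_0=1}\langle f,(M+s)f\rangle$ with $f=\chi m/m_0$, where $\chi_x=(1-|x|/k)_+$. We have
$$\langle f,Mf\rangle=m_0^{-2}\sum_xJ_xm_xm_{x+1}(\chi_{x+1}-\chi_x)^2\le\frac{C}{km_0^2}.$$
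Let $s\downarrow0$ and then $k\to\infty$. By (2.2), $z_0(0+)=0$, so $\mathbb Em_0^2=\delta$. ∎

### 2.3 Coupling with Brownian motion

Fix $K\ge1$. Let $T$ be large and $|\delta|\le K/T$, and set
$$\Gamma_*=T\log^2T,\qquad n=\lceil e^{\log^3T}\rceil,\qquad B=\log^4T .$$
A quantity is *negligible* if it is $O(T^{-p})$ for every $p$.

We use the following theorem of Komlós, Major and Tusnády [KMT]. A centred walk with bounded i.i.d. steps can be coupled with a Brownian motion of the same variance so that their maximal difference over $k$ steps exceeds $C\log k+r$ with probability at most $Ce^{-cr}$.

We thus couple $U$ with a two-sided Brownian motion $X$ of drift $\delta$ and variance $\sigma^2$. Let $\mathcal G$ be the event that:

- $|U_{\lfloor x\rfloor}-X_x|\le B$ for all real $|x|\le n^3$;
- every subinterval of $[-n^3,n^3]$ of length $n$ contains a drop of $U$ of size at least $3\Gamma_*$.

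Then $\mathbb P(\mathcal G^c)\le n^{-10}$ for large $T$. For the first condition, this holds because $B\gg\log n$. For the second, an increment of $X$ over $\lceil T\Gamma_*\rceil$ steps is below $-4\Gamma_*$ with probability at least $e^{-C\log^2T}$, and each interval contains at least $n/(2T\Gamma_*)$ independent such increments.

## 3 The low-energy limit of the density of states

Call $x$ an *$s$-cut* if $L_x(s)\le B$. By (2.2), $z_x(s)\le Ce^{-B}$ at every site that is not an $s$-cut. So $d_s$ is very small across any interval without cuts of length at most $2e^{B/10}$.

### 3.1 The ends of a cluster

**Lemma 3.1.** *There is a constant $C_1$ such that the following holds for large $B$. Let $1\le\Gamma\le e^{B/10}$ and $e^{-\Gamma}\le t\le1$, and let $i\ge0$ be an integer with $2^i\le2e^{B/10}$. If $b$ is a $t$-cut and $b\le y\le b+2^i$, then*
$$\min_{[b,y]}Y(t)\le-\tfrac12L_y(t)+(i+1)C_1B\sqrt\Gamma .$$

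*Proof.* We use induction on $i$, for all $t$ simultaneously. If $i=0$, then $Y_b\le B/2+C$ and $L_y\le B+C$, which suffices.

Let $i\ge1$ and $k=\lceil\sqrt\Gamma\rceil$. Put $x_0=y$ and
$$x_j=\min\{x\in[b,y]:L_x(t)\ge L_y(t)-jB\},\qquad1\le j\le2k+1 .$$
This sequence is non-increasing. For $0\le j\le 2k$, let $s_j$ be the least $s\in[t,1]$ such that $[x_{j+1},x_j]$ contains an $s$-cut. It exists because $L_x(1)\le0$.

At most one $j$ has $x_j-x_{j+1}>2^{i-1}$, so one of the ranges $1\le j\le k$ and $k<j\le2k$ contains no such index. The sum of $\log(s_j/s_{j-1})$ over that range is at most $\Gamma$. We can therefore fix $j\ge1$ with
$$x_j-x_{j+1}\le2^{i-1},\qquad\log(s_j/s_{j-1})\le\sqrt\Gamma .$$
Write $x=x_j$ and $x'=x_{j-1}$.

**Claim.** $\displaystyle\int_t^{s_j}P^-_x(s)\,ds\le\sqrt\Gamma+B+C$.

We first finish the induction assuming the Claim. Let $s=s_j$, and let $b'$ be the last $s$-cut in $[x_{j+1},x]$. The induction hypothesis at $s$ provides $u\in[b',x]$ with
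$$Y_u(s)\le-\tfrac12L_x(s)+iC_1B\sqrt\Gamma .$$
There is no $s$-cut in $(b',x]$, so $d_s(u,x)\le C$.

Apply (2.5) to $[u,x]$ at both $t$ and $s$. Since $w(t)\le w(s)$,
$$Y_u(t)-Y_x(t)\le Y_u(s)-Y_x(s)+C .$$
By definition,
$$Y_x(t)-Y_x(s)=\int_t^sP_x^--\tfrac12L_x(t)+\tfrac12L_x(s).$$
Combining these three displays with the Claim gives
$$Y_u(t)\le-\tfrac12L_x(t)+iC_1B\sqrt\Gamma+\sqrt\Gamma+B+C .$$
As $L_x(t)\ge L_y(t)-2kB$, the induction closes if $C_1$ is large enough.

*Proof of the Claim.* The range $s_{j-1}\le s\le s_j$ contributes at most $\sqrt\Gamma$, since $P_x^-\le1/s$. For $t\le s<s_{j-1}$, write
$$P^-_x(s)=\sum_{u<x}G_s(u,u)e^{-2d_s(u,x)} .$$
The terms with $u<b$ sum to at most $P^-_b(s)$. The integral of this is at most $\Phi_b^-(t)\le B+C$, by (2.6).

For the remaining terms, note that $[x,x']$ contains no $s$-cut, so $d_s(x,x')\le1$. A term with $b\le u<x$ is therefore at most
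$$e^2G_s(x',x')\,h_s^{x'}(u)^2\le\frac{e^2}s\,h_t^{x'}(u)^2\le\frac{e^2}s\,e^{L_u(t)-L_{x'}(t)}\le\frac{e^{2-B}}s .$$
The last step uses the definition of $x_j$ and $x_{j-1}$. After summation and integration, these terms contribute at most $2^i\Gamma e^{2-B}\le1$. ∎

Reflecting the chain replaces $Y$ by $\Phi^+-L/2$, which equals $-Y+O(1)$ by (2.6). Hence, if $b$ is a cut to the right of $y$, then $\max_{[y,b]}Y\ge\frac12L_y-(i+1)C_1B\sqrt\Gamma-C$.

### 3.2 Heavy sites and blocks

Fix $\varepsilon\in(0,1/4)$. In this subsection we work on $\mathcal G$, with
$$T^\varepsilon\le\Gamma\le\Gamma_*,\qquad t=e^{-\Gamma},\qquad\Delta=\Delta(\Gamma)=B^3\sqrt\Gamma .$$
Note that $B\ll\Delta\ll\Gamma$. The sites and blocks under consideration lie in $[-2n^2,2n^2]$.

By (2.5) and (2.6),
$$\text{every drop of $U$ in $[x,y]$ is at most } d(x,y)+\Gamma+C.\tag{3.1}$$
Thus $d(x,x\pm n)\ge\Gamma_*$, and every interval of length $n$ contains a cut.

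A *block* is a maximal interval without $t$-cuts. It has at most $n$ sites, and $d\le Cne^{-B}$ on it. A site is *heavy* if $w_x(t)\ge e^{-B}$. The sites of $[-2n^2,2n^2]$ that are not heavy have total weight $\sum w_x\le1$.

**Lemma 3.2.** *If $y$ is heavy, then $L_y\ge\Gamma-3B$.*

*Proof.* Let $f_x=m_xm_y+\int_0^tG_s(x,y)\,ds$. By Cauchy–Schwarz, $0\le f_x\le\sqrt{w_xw_y}\le C$. Since $Mm=0$ and $\|MG_s\|\le1$, we also have $|(Mf)_x|\le t$. Using $f=G_t(M+t)f$ and (2.1),
$$w_y=f_y\le Ct\sum_xG_t(y,x)\le C\sqrt{tG_t(y,y)}\,\sum_xe^{-d(x,y)} .$$
For $|x-y|>n$, (2.2) gives $d(x,y)\ge\Gamma+ct(|x-y|-n)$. The last sum is therefore at most $Cn$, and $tG_t(y,y)\ge e^{-2B}/(Cn)^2\ge e^{-3B}$. ∎

In particular, a heavy site is not a cut. Call a block *heavy* if it contains a heavy site.

**Proposition 3.3.** *Every heavy block $I$ contains points $l_I<r_I$ such that all its heavy sites lie in $[l_I,r_I]$ and*
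$$Y_{l_I}\le-\Gamma/2+\Delta,\qquad Y_{r_I}\ge\Gamma/2-\Delta .\tag{3.2}$$
*Consequently, if $I'$ is the next heavy block to the right of $I$,*
$$U_{r_I}-U_{l_I}\ge\sum_{x\in I}w_x+\Gamma-3\Delta,\qquad U_{r_I}-U_{l_{I'}}\ge\Gamma-3\Delta .\tag{3.3}$$

*Proof.* Apply Lemma 3.1 to the first heavy site of $I$ and the cut preceding $I$. Apply its reflection to the last heavy site and the cut following $I$. Together with Lemma 3.2, this gives (3.2). The two points lie in $I$, because $|Y|\le B/2+C$ at a cut.

Both inequalities in (3.3) follow from (2.5) and (3.2). For the first, $d(l_I,r_I)\le1$ and the weight of $I\setminus[l_I,r_I)$ is at most $C$. For the second, $d\ge0$ and the weight of $[r_I,l_{I'})$ is at most $C$. ∎

### 3.3 Proof of Theorem 1.1

For $h>0$, the *upward truncated variation* of a function $f$ on an interval $I$ is
$$V_h(f;I)=\sup\sum_i\big(f(r_i)-f(l_i)-h\big),$$
the supremum running over finite sequences $l_1<r_1\le l_2<r_2\le\cdots$ in $I$.

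Its growth rate for Brownian motion is known [ŁM]. We derive it in the form we need. With $\theta=2\delta/\sigma^2$ and $\gamma(h)=\delta/(1-e^{-\theta h})$,
$$V_h(X;[0,S])=\gamma(h)S+O(h)+\mathcal M,\qquad\mathbb E\mathcal M=0,\quad\mathbb E\mathcal M^2\le\sigma^2S .\tag{3.4}$$
At $\delta=0$, such expressions are defined by continuity.

To see this, let $R=X+D^--D^+$ be the reflection of $X$ in $[0,h]$, started at $0$. Each term $X_r-X_l-h$ is at most $D^+_r-D^+_l$. Equality holds when $l$ starts an excursion of $R$ from $0$ and $r$ is the last visit to $h$ in that excursion before time $S$. Hence $V_h(X;[0,S])=D^+_S$.

Now apply Itô's formula to $F(R)$, where $F'(x)=(1-e^{-\theta x})/(1-e^{-\theta h})$. We have $F'(0)=0$, $F'(h)=1$, $0\le F'\le 1$ and $\frac{\sigma^2}2F''+\delta F'=\gamma(h)$. This gives (3.4).

On $\mathcal G$,
$$V_{\Gamma+\Delta}(X;[0,n^2])\le\sum_{0\le x<n^2}w_x(e^{-\Gamma})\le V_{\Gamma-4\Delta}(X;[-n,n^2+n])+1 .$$
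The left inequality follows from (2.5) and (2.6). The right one follows by summing the first inequality of (3.3) over heavy blocks.

Take expectations. By (3.4) and Cauchy–Schwarz, the event $\mathcal G^c$ contributes $O(1)$. Thus
$$\gamma(\Gamma+\Delta)-C/n\le\mathbb Ew_0(e^{-\Gamma})\le\gamma(\Gamma-4\Delta)+C/n .$$
If $\delta T\to u$, it follows that for every $s>0$
$$T\,\mathbb Ew_0(e^{-sT})\longrightarrow\frac{u}{1-e^{-2us/\sigma^2}} .$$

The left side is convex in $s$, because $\Gamma\mapsto\log(E+e^{-\Gamma})$ is convex for every $E\ge0$. So the derivatives in $s$ converge locally uniformly. With $t=e^{-sT}$, this reads
$$T^2\int\frac t{E+t}\,d\mathcal N_\delta(E)\longrightarrow\frac{u^2}{2\sigma^2\sinh^2(us/\sigma^2)} .$$
Finally, take $t=e^{-T}$ and $t_\pm=T^{\pm3}t$. For all $E\ge0$,
$$\frac{t_-}{E+t_-}-T^{-3}\le\mathbf 1_{E\le t}\le(1+T^{-3})\frac{t_+}{E+t_+}.$$
Integrating against $d\mathcal N_\delta$ proves the theorem. ∎

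## 4 The magnetisation and the critical correlations

### 4.1 The decay rate of the local weight

Write $W_x(\Gamma)=w_x(e^{-\Gamma})$. With $t=e^{-\Gamma}$, set
$$\zeta_x(\Gamma)=-\frac{W_x(\Gamma)}{W_x'(\Gamma)}=\frac{w_x(t)}{tG_t(x,x)} .$$
Then
$$W_x(\Gamma_1)=W_x(\Gamma_0)\exp\Big(-\int_{\Gamma_0}^{\Gamma_1}\frac{d\Gamma}{\zeta_x(\Gamma)}\Big).\tag{4.1}$$
Let $\rho_x(h)$ be the supremum of $U_r-U_l$ over the intervals $[l,r]\ni x$ in which every drop of $U$ is at most $h$.

**Proposition 4.1.** *On $\mathcal G$, let $|x|\le n$ and $T^\varepsilon\le\Gamma\le\Gamma_*$.*

1. *If $x$ is heavy at $\Gamma$, then $\zeta_x(\Gamma)\ge\rho_x(\Gamma-4\Delta)-\Gamma-\Delta$.*
2. *If $\Gamma+4B\le\Gamma_*$ and $x$ is heavy at $\Gamma+4B$, then $\zeta_x(\Gamma)\le\rho_x(\Gamma+\Delta)-\Gamma+4\Delta$.*

*Proof of 1.* Let $[l,r]\ni x$ have no drop larger than $\Gamma-4\Delta$. On $\mathcal G$, its length is less than $n$. By the second inequality of (3.3), all its heavy sites lie in the block $I$ of $x$. Hence, by (2.5) and (2.6),
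$$U_r-U_l\le\sum_{y\in I}w_y+\Gamma+C.$$

For $y\in I$, Lemma 2.2 gives
$$w_y\le \frac{w_x}{h^y(x)^2}=e^{4d(x,y)}w_xh^x(y)^2.$$
Sum over $I$ and use (2.3). Since $d\le Cne^{-B}$ on $I$ and $\sum_Iw\le Cn$, we obtain $\sum_Iw\le\zeta_x+1$. This proves 1.

*Proof of 2.* Differentiating in $\Gamma$, and using $\partial_tG_t=-G_t^2$, gives
$$\zeta_x-\zeta_x'=1+w_x\sum_yh^x(y)^2 .\tag{4.2}$$
We bound the right side at any scale where $x$ is heavy.

Let $S=\{y:d(x,y)\le3B\}$. This is an interval within distance $n$ of $x$. Let $b$ be one of the two sites adjacent to $S$. From $b$ outwards we have $h^x(y)=h^x(b)h^b(y)$. By (2.1), (2.3) and Lemma 3.2, these sites contribute at most
$$\frac{e^{-6B}}{tG_t(x,x)}\le e^{-3B}$$
to the sum in (4.2). Inside $S$ we use Lemma 2.2. Altogether,
$$\zeta_x-\zeta_x'\le2+\sum_{y\in S}w_y .$$

Let $I$ and $I'$ be the first and last heavy blocks meeting $S$, and put $l=l_I$, $r=r_{I'}$. The interval $[l,r]$ contains $x$ and every heavy site of $S$, and $d(l,r)\le6B+2$. By (3.1), its drops are at most $\Gamma+7B$. By (2.5) and (3.2),
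$$U_r-U_l\ge\sum_{y\in S}w_y+\Gamma-2\Delta-7B.$$
Therefore
$$0<\zeta_x-\zeta'_x\le\rho_x(\Gamma+7B)-\Gamma+3\Delta .$$

Under the hypothesis of 2, this bound holds at every scale in $[\Gamma,\Gamma+4B]$. Insert it into
$$\zeta_x(\Gamma)=e^{-4B}\zeta_x(\Gamma+4B)+\int_0^{4B}e^{-u}(\zeta_x-\zeta_x')(\Gamma+u)\,du .$$
The first term is at most $Ce^{-B}$ by Lemma 3.2, and 2 follows. ∎

### 4.2 Moments of the local weight

From now on $0\le\delta\le1/T$. Let $\rho^+(h)$ be the maximum of $(X_y)_{y\ge0}$ before its first drop larger than $h$. Define $\rho^-(h)$ in the same way from the independent copy $(-X_{-y})_{y\ge0}$. This description of clusters by Brownian extrema comes from [NP, LMF].

Indexed by the level of the running maximum, the excursions of $X$ below that maximum form a Poisson process. Those deeper than $h$ occur at rate $1/\mu(h)$, where
$$\mu(h)=\frac{e^{\theta h}-1}{\theta}\ge h$$
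(Itô's excursion theory; see [Le] for the rate).

Mark each excursion by the value of $\mu$ at its depth. The marks have intensity $v^{-2}dv$. Let $R(v)$ be the first level with a mark larger than $v$. Given $R$ up to $v$, that mark exceeds $v'>v$ with probability $v/v'$, and the process above level $R(v)$ is a fresh Poisson process. So $R$ jumps at rate $dv/v$, by independent exponential amounts of mean $v$. Adding the two sides, we may write
$$\rho^+(h)+\rho^-(h)=A(\mu(h)),\tag{4.3}$$
where $A$ has the law described in Section 1.2. For $b>0$, the processes $A(b\,\cdot)$ and $bA$ have the same law.

**Proposition 4.2.** *For fixed $q>0$, uniformly in $0\le\delta\le1/T$ and $T\le\Gamma\le\Gamma_*$,*
$$\mathbb E[W_0(\Gamma)^q]=T^{-\lambda(q)+o(1)} .$$

*Proof.* Since $W_0$ is decreasing, it suffices to prove the upper bound at $T$ and the lower bound at $\Gamma_*$. Set
$$\Gamma_0=T^\varepsilon,\qquad\Gamma_1=T^{1-\varepsilon},\qquad\eta=T^{-\varepsilon/3},\qquad\kappa=\frac{1+\eta}{1-\eta}.$$
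Then $\Delta(\Gamma)=o(\eta\Gamma)$ uniformly in $\Gamma\ge\Gamma_0$.

*Upper bound.* On $\mathcal G$, we have $\rho_0(\Gamma+\Delta)\le A(\mu(\Gamma+\Delta+2B))+2B$. For $\Gamma_0\le\Gamma\le\Gamma_1$, the argument of $A$ is at most $(1+\eta)\Gamma$.

Either $0$ is not heavy at $\Gamma_1+4B$, or Proposition 4.1(2) applies throughout $[\Gamma_0,\Gamma_1]$. By (4.1), in both cases
$$W_0(T)\le e^{-B}+C\exp\Big(-\int_{\Gamma_0}^{\Gamma_1}\frac{d\Gamma}{\big(A((1+\eta)\Gamma)-(1-\eta)\Gamma\big)_+}\Big).\tag{4.4}$$
As a process, the denominator has the law of $(1-\eta)(\kappa A(\Gamma)-\Gamma)_+$. By Lemma A.1, the $q$-th moment of the right side is at most $T^{-(1-2\varepsilon)\lambda(q)+o(1)}$. The contribution of $\mathcal G^c$ is negligible.

*Lower bound.* Put $v_0=T^{\varepsilon/2}$ and
$$\Xi=\exp\Big(-\int_{v_0}^{\Gamma_*}\frac{d\Gamma}{\big(A((1-\eta)\Gamma)-(1+\eta)\Gamma\big)_+}\Big).$$
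By scaling and Lemma A.1, $\mathbb E[\Xi^q]\ge T^{-\lambda(q)+o(1)}$.

We work on the event where $\mathcal G$ holds, $\Xi\ge e^{-B/2}$, and $X$ has a drop larger than $\Gamma_0$ in each of $[-\Gamma_0^3,0]$ and $[0,\Gamma_0^3]$. Its complement contributes a negligible amount to $\mathbb E[\Xi^q]$.

Since $\Xi>0$, the denominator is positive for almost every $\Gamma$. Monotonicity and right-continuity of $A$ then give
$$A((1-\eta)\Gamma_0)\ge(1+\eta)\Gamma_0,\qquad(\rho^++\rho^-)(h-)\ge h-v_0\quad\text{for }0<h\le(1-\eta)\Gamma_* .\tag{4.5}$$

Let $\Gamma\in[\Gamma_0,\Gamma_*]$ and $h=(1-\eta)\Gamma$. Let $l\le0\le r$ be the points at which $\rho^-(h)$ and $\rho^+(h)$ are attained. The intervals $[l,r]$ increase with $\Gamma$.

**Claim.** Every drop of $X$ in $[l,r]$ is at most $h+v_0$.

Drops within $[l,0]$ or $[0,r]$ are at most $h$, so consider $l\le y\le0\le y'\le r$. Write
$$X_{y'}=b^+-h^+,\qquad -X_y=b^--h^-,$$
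where $b^\pm\ge0$ are the running maxima on the two sides and $0\le h^\pm\le h$. Then $\rho^\pm(h')\le b^\pm$ for all $h'<h^\pm$. By (4.5), $b^++b^-\ge\min(h^+,h^-)-v_0$. Hence
$$X_y-X_{y'}=h^++h^--b^+-b^-\le\max(h^+,h^-)+v_0,$$
which proves the Claim.

It follows that on $[\lfloor l\rfloor,\lfloor r\rfloor]$ the walk $U$ has drops at most $\Gamma-4\Delta$, and rises by at least $A((1-\eta)\Gamma)-2B$.

At $\Gamma=\Gamma_0$, this rise is at least $(1+\eta)\Gamma_0-2B$. By (2.5) and (2.6), the interval then has total weight at least $1$. So it contains a site $x$ with
$$|x|\le\Gamma_0^3+1,\qquad W_x(\Gamma_0)\ge\frac1{3\Gamma_0^3}.$$

As long as $x$ remains heavy, Proposition 4.1(1) gives
$$\zeta_x(\Gamma)\ge A((1-\eta)\Gamma)-(1+\eta)\Gamma.$$
By (4.1), this implies $W_x(\Gamma)\ge\Xi/(3\Gamma_0^3)>e^{-B}$. By continuity, $x$ remains heavy up to $\Gamma_*$, and the bound holds there.

Summing over the possible sites $x$ and using stationarity,
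$$\mathbb E[W_0(\Gamma_*)^q]\ge(3\Gamma_0^3)^{-1-q}\,T^{-\lambda(q)+o(1)} .$$
Letting $\varepsilon\downarrow0$ in both bounds completes the proof. ∎

### 4.3 Proof of Theorem 1.2

*Part 1.* Take $T=1/\delta$ and $t=e^{-\Gamma_*}$. By Corollary 2.4,
$$\mathbb E[w_0(t)-m_0^2]=\mathbb Ez_0(t).$$
Since $0\le m_0^2\le w_0(t)\le C$, Proposition 4.2 gives the result once this quantity is shown to be negligible. By (2.2), it is at most $Ce^{-B}+C\,\mathbb P(0\text{ is a }t\text{-cut})$.

Hoeffding's inequality gives
$$\mathbb P\Big(\inf_{l\ge1}U_l\le-\Gamma_*/3\Big)\le\sum_{l\ge1}e^{-c\delta\Gamma_*-c\delta^2l}\le CT^2e^{-c\log^2T}.$$
This is negligible, and so is $\mathbb P(U_n<2\Gamma_*)$.

Suppose that $\mathcal G$ holds, that $U_n\ge2\Gamma_*$, and that $0$ is a cut. By (2.5), the interval $[0,n]$ contains a heavy site. Let $I$ be the first heavy block to the right of $0$. Then (2.5), (2.6) and (3.2) give
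$$U_{l_I}\le-\Gamma_*/2+\Delta+B\le-\Gamma_*/3.$$
Hence the probability that $0$ is a cut is negligible, as required.

*Part 2.* At $\delta=0$ we have $m=0$. Thus $\mathcal C(0,0;\tau)=F(\tau M)(0,0)$, where
$$F(y)=\int_0^\infty\frac{\cos u}{y+u}\,du=\int_0^\infty\frac{ve^{-yv}}{1+v^2}\,dv .$$
This function is comparable to $\log(1+y^{-2})$ on $(0,\infty)$. For $\tau\ge1$,
$$\log\Big(1+\frac1{\tau y}\Big)-\frac1\tau\le\log(1+y^{-2})\le2\log\Big(1+\frac1y\Big).$$
Since $w_0(t)=\log(1+t/M)(0,0)$, we obtain, with $T=\log\tau$,
$$c\,(W_0(2T)-e^{-T})\le\mathcal C(0,0;\tau)\le C\,W_0(T).$$
Proposition 4.2 now gives part 2.

Finally, part 1 and Corollary 2.4 give $\lambda(1)=1$. The bounds on $\beta$ are Lemma A.2. ∎

### 4.4 Spatial correlations

*Proof of Corollary 1.3.* Let $\delta=0$, $T=k^{1/2-\varepsilon}$ and $t=e^{-T}$. Put $\mathcal K(x,y)=\int_0^tG_s(x,y)\,ds$.

Monotonicity of $h_s$ gives $\mathcal K(x,y)\ge h_t^x(y)w_x$, and likewise with $x$ and $y$ exchanged. Together with Cauchy–Schwarz, this yields
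$$e^{-d_t(x,y)}\sqrt{w_xw_y}\le\mathcal K(x,y)\le\sqrt{w_xw_y}.\tag{4.6}$$

*Upper bound.* Since $g^\pm_x\le1/s$, we have $G_s(0,k)\le C/s^2$. In particular $\mathcal C(0,k;0)\le C$, so events of negligible probability can be discarded.

We may therefore assume that $\mathcal G$ holds, and that $X$ has a drop larger than $3T$ in each interval $[jk/2,(j+1)k/2]$, $-1\le j\le2$. Then $d_s(0,k)\ge T$ for $s\ge t$, by (3.1). Hence
$$\int_t^\infty G_s(0,k)\,ds\le\int_t^\infty\min(e^{-T},C/s)\,\frac{ds}s,$$
which is negligible.

To bound $\mathcal K(0,k)$, use (4.6), and apply (4.4) at $0$ and, with $X$ recentred, at $k$. On the above event, the two resulting functionals are determined by the increments of $X$ on $[-k/2,k/2]$ and on $[k/2,3k/2]$ respectively. These increments are independent, so
$$\mathbb E\,\mathcal C(0,k;0)\le T^{-2(1-2\varepsilon)\beta+o(1)}.$$
Letting $\varepsilon\downarrow0$ gives $\mathbb E\,\mathcal C(0,k;0)\le k^{-\beta+o(1)}$. Since $\beta<1$, summation gives the upper bound.

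*Lower bound.* On $\mathcal G$, by (3.3), the number of heavy blocks meeting $[0,k]$ is at most
$$Z=2+\frac4TV_{T/2}(X;[0,k]).$$
By (3.4), $\mathbb EZ\le Ck^{2\varepsilon}$. Within a block $d_t\le1$, so (4.6) and Cauchy–Schwarz give
$$\sum_{x=0}^k\sqrt{w_x}\le(k+1)e^{-B/2}+\Big(eZ\sum_{x,y=0}^k\mathcal K(x,y)\Big)^{1/2}.$$
Take expectations, and apply Cauchy–Schwarz again together with Proposition 4.2. Since $\mathcal K(x,x)\le C$, and $\mathcal K(x,y)\le\mathcal C(x,y;0)$ for $x\ne y$,
$$k^2T^{-2\beta+o(1)}\le Ck^{1+2\varepsilon}\Big(1+\sum_{x=1}^k\mathbb E\,\mathcal C(0,x;0)\Big).$$
Letting $\varepsilon\downarrow0$ finishes the proof. ∎

## A Appendix

### A.1 The infinite-volume limit: proof of Proposition 2.1

For the homogeneous spin $O(N)$ model, the large-$N$ covariance is split into a zero mode and a remainder in [AK, Section 4.2]. Here the masses vary from site to site, and we obtain the splitting by compactness.

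*The finite chain.* The constraints read $g(M)(x,x)=a_x$, where $g(E)=\log(1/E+1/\Omega)$. Let $\mathfrak g$ be a primitive of $g$. It is continuous and strictly concave on $[0,\infty)$.

Consider the strictly convex function
$$\Lambda\longmapsto\sum_xa_x\Lambda_x-\operatorname{tr}\mathfrak g(M)$$
on $\{M\ge0\}$. For large $\Omega$ it is coercive, because $\operatorname{tr}\mathfrak g(M)\le\sum_x\mathfrak g(\Lambda_x)$ and $a_x>g(\infty)$. Its minimiser has $M>0$, because $g(0+)=\infty$. The minimiser is therefore the unique solution of the constraints.

*A uniform bound.* Let $\Lambda_x=\bar\Lambda$ be the largest mass. An eigenvector $\psi$ with eigenvalue at most $\bar\Lambda/2$ satisfies
$$\psi_x^2\le C\bar\Lambda^{-2}(\psi_{x-1}^2+\psi_{x+1}^2).$$
Since $g$ is decreasing, it follows that
$$a_x\le g(\bar\Lambda/2)+C\bar\Lambda^{-2}\sum_{y=x\pm1}\big(a_y-g(\|M\|)\big).$$
Here $-g(\|M\|)\le\log(\bar\Lambda+C)$. This forces $\bar\Lambda\le C$, uniformly in $\ell$ and in large $\Omega$.

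*Passing to the limit.* For $t\le1$ let $\mathcal K^t=\int_0^t(M+s)^{-1}ds$. This matrix is positive definite, has non-negative entries, and satisfies $\|M\mathcal K^t\|\le t$. Its diagonal is
$$\mathcal K^t(x,x)=a_x+\log(M+t)(x,x)+O(1/\Omega),$$
so its entries are uniformly bounded.

Along a subsequence, the disorder, the masses and the entries of all $\mathcal K^{1/j}$ converge jointly in law to a stationary family on $\mathbb Z$. Entries of continuous functions of $M$ converge too, by polynomial approximation.

As $j\to\infty$, the limiting kernels decrease to a bounded symmetric kernel $\mathcal K^0$ with non-negative entries. It satisfies
$$M\mathcal K^0=0,\qquad\mathcal K^0(x,x)=a_x+(\log M)(x,x).$$

Let $f$ be a non-zero column of $\mathcal K^0$, so that $f>0$, and let $\tilde f$ be any other column. The Wronskian $J_x(f_x\tilde f_{x+1}-f_{x+1}\tilde f_x)$ is constant. If it were non-zero, the increments of $\tilde f/f$ would have a fixed sign and be bounded away from zero. That is impossible for a non-negative sequence on $\mathbb Z$.

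So all columns are proportional, and $\mathcal K^0(x,y)=m_xm_y$ with $(M,m)$ solving (1.3). Splitting the covariance integral at $t=1/j$ and letting $j\to\infty$ gives (1.2).

*Uniqueness.* Couple two solutions $(M,m)$ and $(M',m')$ so that they are conditionally independent given the disorder. The operator $D=M'-M$ is diagonal. Subtract the two equations (1.3) at $x=0$, multiply by $D_0$, and use the resolvent identity:
$$\int_0^\infty\mathbb E\big[(DG_sDG'_s)(0,0)\big]\,ds+\mathbb E[m_0(M'm)_0]+\mathbb E[m'_0(Mm')_0]=0 .$$

The last two terms are non-negative. Indeed, by stationarity,
$$\mathbb E[m_0(M'm)_0]=\lim_{k\to\infty}k^{-1}\,\mathbb E\langle m\mathbf 1_{[1,k]},M'(m\mathbf 1_{[1,k]})\rangle\ge0,$$
and similarly for the other term.

The expected $(0,0)$ entry is a trace on bounded stationary operators. As $G_s,G_s'\ge(C+s)^{-1}$, the integrand is at least $(C+s)^{-2}\mathbb ED_0^2$. Hence $D=0$, and then $m=m'$ by (1.3).

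Applied to two copies of one solution, this argument shows that the solution is a function of the disorder. Uniqueness also removes the need for subsequences. ∎

### A.2 The exponents $\lambda(q)$

For $0<v_0<v_1$ and $\kappa>0$, put
$$\Psi_q(v_0,v_1;\kappa)=\mathbb E\exp\Big(-q\int_{v_0}^{v_1}\frac{dv}{(\kappa A(v)-v)_+}\Big),\qquad\Psi_q(R)=\Psi_q(1,R;1).$$
The Laplace transform of $A(v)$ is $(1+pv)^{-2}$, so $A(v)$ is distributed as a sum of two independent exponentials of mean $v$.

**Lemma A.1.** *The limit (1.4) exists and is finite. If $R=v_1/v_0\to\infty$ and $(\kappa-1)\log R\to0$, then $\Psi_q(v_0,v_1;\kappa)=R^{-\lambda(q)+o(1)}$.*

*Proof.* By scaling, $\Psi_q(v_0,v_1;1)=\Psi_q(R)$, which is positive. The functional inside the expectation is increasing in $\Pi$. Bounded increasing functions of a Poisson process are positively correlated [LP, Theorem 20.4]. Hence $\Psi_q(RR')\ge\Psi_q(R)\Psi_q(R')$, and Fekete's lemma gives the limit.

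On $[v_0,v_1]$, the process $A$ is built from $2+\mathrm{Poisson}(2\log R)$ independent exponential variables. Passing to $\kappa A$ multiplies their means by $\kappa$.

For fixed $p>1$, each of the corresponding likelihood ratios has $p$-th moment at most $1+C_p|\kappa-1|$, in either direction. The total likelihood ratio therefore has bounded $p$-th moment. Our functional takes values in $[0,1]$, so Hölder's inequality gives
$$\Psi_q(v_0,v_1;\kappa)\le C\,\Psi_q(R)^{1-1/p},$$
and the same inequality with the two quantities exchanged. Let $R\to\infty$ and then $p\to\infty$. ∎

**Lemma A.2.** *We have $(5-\sqrt5)/4\le\lambda(1/2)\le3/4$.*

*Proof.* The process $H_s=e^{-s}A(e^s)-1$ is Markov. It has drift $-(1+H)$, and it jumps at rate $2$ by standard exponential amounts. The density of $H_0$ is $(1+h)e^{-1-h}$ on $h>-1$. We have
$$\Psi_q(e^S)=\mathbb E\Big[e^{-q\int_0^Sds/H_s};\ H>0\text{ on }[0,S]\Big],$$
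and we define $\Psi_0$ by the same formula.

The generator of the killed and weighted process on $(0,\infty)$, and its adjoint, are
$$\mathcal L_qf=-(1+h)f'-\Big(\frac qh+2\Big)f+2\int_0^\infty f(h+y)e^{-y}\,dy,$$
$$\mathcal L_q^*\pi=((1+h)\pi)'-\Big(\frac qh+2\Big)\pi+2\int_0^h\pi(y)e^{y-h}\,dy .$$
The jumps are a bounded perturbation in $L^1$ of an explicit killed flow, so $\mathcal L^*_q$ determines the evolution of densities.

Let $\varphi=(1+\sqrt5)/2$, $\pi_0(h)=(1+\varphi h)e^{-h}$ and $\pi_1(h)=he^{-h}$. Direct substitution gives
$$\mathcal L_0^*\pi_0=-(2-\varphi)\pi_0,\qquad\mathcal L_1^*\pi_1=-\pi_1,\qquad\mathcal L_1h=-h .\tag{A.1}$$

*Lower bound.* On $(0,\infty)$ the density of $H_0$ is at most $\pi_0$, so $\Psi_0(R)\le CR^{-(2-\varphi)}$. By Cauchy–Schwarz, $\Psi_{1/2}^2\le\Psi_0\Psi_1$. Since $\lambda(1)=1$ (Section 4.3),
$$\lambda(1/2)\ge\frac{3-\varphi}2=\frac{5-\sqrt5}4.$$

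*Upper bound.* Start $H$ from the probability density $\pi_1$, and weight its paths on $[0,S]$ by
$$\tfrac12\,e^SH_S\,e^{-\int_0^Sds/H_s}\,\mathbf 1_{\{H>0\text{ on }[0,S]\}}.$$
By the last two identities of (A.1), this defines a probability measure $\mathbb Q$ under which every $H_s$ has density $\frac12h^2e^{-h}$. In particular $\mathbb E_{\mathbb Q}[1/H_s]=1/2$.

The density of $H_0$ is at least $\pi_1/e$. By Jensen's inequality,
$$\Psi_{1/2}(e^S)\ge2e^{-1-S}\,\mathbb E_{\mathbb Q}\Big[H_S^{-1}e^{\frac12\int_0^Sds/H_s}\Big]\ge c\,e^{-3S/4}.$$
Hence $\lambda(1/2)\le3/4$. ∎

**Remark.** A numerical solution of the eigenvalue problem for $\mathcal L_{1/2}$ suggests $\beta\approx0.727$. This value is not proved, and it is not used above.
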